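# Size-Optimal Conformalized Bayesian Inference for Random Partition Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal calibration turns posterior draws into a credible region with guaranteed coverage, but it gives no control over how large the region is. We study this question for partitions of $n$ observations, taking the highest posterior mass region as the benchmark. In a two-component Gaussian mixture, every score that is monotone in the Variation-of-Information or Binder distances to the draws misses the benchmark by an exponential factor, unless exponentially many draws are used. We then construct a tuning-free score, computed from the draws alone in polynomial time, that recovers the log posterior probability of typical partitions, including those never sampled. For every posterior, polynomially many draws give error $O(K\Gamma^2\log n)$, where $K$ is the number of clusters and $\Gamma$ is an effective rank. For Gaussian location mixtures in fixed dimension, and for other exponential family mixtures, $\Gamma$ is polylogarithmic in $n$, so the conformal region is within a factor $\exp(K\operatorname{polylog}n)$ of the benchmark. In any well-specified mixture model whose weights have finite expected entropy, an arbitrarily slowly diverging number of draws already gives the optimal exponential growth rate.

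## 1 Introduction

A Bayesian cluster analysis usually ends with a list of sampled partitions. When cluster memberships are uncertain, the posterior spreads over exponentially many partitions and essentially none appears twice. Sample frequencies then say nothing about which partitions are probable, and the classical highest posterior mass region appears to be out of reach.

Bariletto, Ho and Rinaldo (2025) addressed this difficulty with Conformalized Bayesian Inference (CBI). They score a partition by a kernel average of its distances to a set of training draws, and threshold the score using separate calibration draws. Coverage holds for any score, so the merit of a score lies in the size of its region. They motivate the kernel score by an analogy with highest posterior density regions, and leave a theory of size open. The same question is open for the other summaries we know of: credible balls (Wade and Ghahramani, 2018), representative partitions (Balocchi and Wade, 2025), and regions defined by a shared subpartition (Page et al., 2025).

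This article asks whether posterior draws alone can deliver a region nearly as small as the best one. The answer has three parts.

- *Distances to the draws are not enough.* No choice of bandwidth makes the kernel score efficient, and the same is true of every score monotone in those distances (Theorem 3.1).
- *Co-clustering frequencies are enough.* From the empirical posterior similarity matrix one can compute $\log\Pi(\theta)$ for typical $\theta$, with an error governed by an effective rank (Theorem 4.3). The resulting region nearly attains the minimum size (Theorem 5.1). This holds for every posterior, and requires no identifiability, separation or unimodality.
- *Few draws suffice to first order.* In general mixture models, with arbitrary kernels and sample spaces, the same score attains the optimal exponent of the size with any diverging number of draws (Theorem 5.4).

The efficiency of conformal density level sets is well understood in fixed dimension (Lei, Robins and Wasserman, 2013; Ohn, 2026). In high dimension, Gao et al. (2025) compete with the best Euclidean ball or union of balls. Our benchmark is the best of all sets. For phylogenetic trees, Klawitter and Drummond (2025) build credible sets from a fitted model of the draws, which is close in spirit to our approach.

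The closest technical literature concerns learning mixtures of $M$ product distributions. The algorithms of Feldman, O'Donnell and Servedio (2008) and Chen and Moitra (2019) take time exponential in $M$, while that of Jain and Oh (2014) needs conditioning and incoherence assumptions. These works seek vanishing error. We allow an additive error in the log probability, and in exchange we handle continuous mixtures and unlabeled clusters in polynomial time.

Our proofs borrow four tools: two-part coding (Barron and Cover, 1991), Maurey's sampling argument (Pisier, 1981), off-diagonal covariance blocks (Chaudhuri and Rao, 2008), and a determinant-doubling argument from linear bandits (Abbasi-Yadkori, Pál and Szepesvári, 2011).

Section 2 fixes the setting and Section 3 treats distance-based scores. Sections 4 and 5 present the new score and its credible region, and Section 6 discusses limitations. All proofs are in Appendix A.

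## 2 Motivation: random partition models

Let $\Theta$ be the set of partitions of $[n]=\{1,\dots,n\}$, with $n\ge3$. We identify $\theta\in\Theta$ with its collection of clusters and write $K(\theta)$ for their number. The posterior on $\Theta$ is denoted by $\Pi$, and its dependence on the data is suppressed. We observe $S$ training draws $\theta_1,\dots,\theta_S$ and $N$ calibration draws, all iid from $\Pi$. We have no other access to the model or the data.

It is convenient to work with a *cost* $c:\Theta\to\mathbb R$, the negative of a conformity score, built from the training draws. Let $\hat c$ be the $\lceil(1-\alpha)(N+1)\rceil$-th smallest calibration cost, or $+\infty$ if this rank exceeds $N$. Set

$$\mathcal C_{1-\alpha}=\{\theta\in\Theta: c(\theta)\le\hat c\}.$$

By exchangeability, $\mathbb E\,\Pi(\mathcal C_{1-\alpha})\ge1-\alpha$ for every $\Pi$ and every cost (Vovk, Gammerman and Shafer, 2005). Our benchmark $\mathcal H_\beta$ is a set of minimum cardinality among those with posterior mass at least $\beta$.

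In a mixture model, cluster labels are independent once the weights and atoms are given. The next definition isolates this property.

**Definition 2.1.** An *allocation representation* of $\Pi$ is a random sequence $r=(r_k)_{k\ge1}$ in $[0,1]^n$, with $\sum_kr_k(i)=1$ for all $i$, that has the following property. If labels $z_1,\dots,z_n$ are drawn independently given $r$, with $\mathbb P(z_i=k\mid r)=r_k(i)$, then the partition into equal labels has law $\Pi$. For $\zeta>0$, define

$$L=\mathbb E\sum_k r_kr_k^\top,\qquad \Gamma_\zeta=\log_2\det(\mathrm{Id}+L/\zeta).$$

Every posterior has a representation: take the $r_k$ to be the indicators of the clusters. In a mixture with weights $w_k$, atoms $\xi_k$ and kernel $F$, the natural choice is $r_k(i)\propto w_kF(X_i\mid\xi_k)$, with the weights and atoms drawn from their posterior. Our procedure never sees $r$, so the bounds below hold for whichever representation is most favorable.

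We call $\Gamma_\zeta$ the *effective rank*. Since $\operatorname{tr}L\le n$, it is at most $\operatorname{rank}(L)\log_2(1+n/\zeta)$.

The *posterior similarity matrix* $\Sigma$ has entries $\Sigma_{ij}=\Pi(i\text{ and }j\text{ share a cluster})$. It agrees with $L$ off the diagonal. Its diagonal consists of ones, so the diagonal of $L$ is not observed.

## 3 Why not distances?

Call a cost *distance-monotone* for a discrepancy $\mathcal D$ if

$$\mathcal D(\theta',\theta_t)\le\mathcal D(\theta,\theta_t)\text{ for all }t\le S\quad\Longrightarrow\quad c(\theta')\le c(\theta).$$

This class contains the CBI cost $-S^{-1}\sum_te^{-\gamma\mathcal D(\theta,\theta_t)}$, with $\gamma$ chosen in any way from the training draws. It also contains nearest-neighbor distances, and the distance to a selected training draw, which yields a credible ball.

**Theorem 3.1.** Let the data be iid from $\frac12N(-1,1)+\frac12N(1,1)$, and let $\Pi$ be the posterior on partitions when these two components and their weights are known. There is a constant $c_0>0$ with the following property. Fix $\alpha,\beta\in(0,1)$ and suppose $S,N\le e^{c_0n}$. With probability tending to one, every cost that is distance-monotone for the Variation of Information or the Binder loss satisfies

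$$|\mathcal C_{1-\alpha}|\ge e^{c_0n}\,|\mathcal H_\beta|.$$

To see why, encode a partition by signs $y_i=\pm1$. Its distances to the draws essentially measure $\sum_iy_i\tanh X_i$, whereas its log posterior probability measures $\sum_iy_iX_i$. Exponentially many improbable partitions do well on the first statistic. The example is unimodal, so the failure has nothing to do with poor exploration of modes.

## 4 The score: construction and point estimation

We assign a cost to each cluster by asking how well a vector of membership probabilities explains it. For $B\subseteq[n]$ and a nonnegative vector $f$ indexed by $I\subseteq[n]$, define the Poisson loss

$$\ell(B,f)=\sum_{i\in I}f(i)-\sum_{i\in B\cap I}\big(1+\log f(i)\big).$$

This loss is nonnegative and convex in $f$. We minimize it over two families of vectors.

*The spectral family.* Let $\hat\Sigma$ be the similarity matrix of the training draws, and put

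$$\zeta=n\sqrt{2\log(n)/S}.$$

For an interval $I=\{a,\dots,b\}$, let $J=\{1,\dots,a-1\}$ be the set of items preceding it. Let $V_I\subseteq\mathbb R^I$ be spanned by the all-ones vector and by the left singular vectors of $\hat\Sigma_{IJ}$ whose singular values exceed $2\zeta$. The order of the items is arbitrary. Since $I$ and $J$ are disjoint, no diagonal entry is ever used.

*The hull family.* Let $\mathcal F\subseteq[0,1]^n$ be the convex hull of the indicators of $\emptyset$, of $[n]$, and of all clusters that occur in the training draws.

**Definition 4.1.** Put $\lambda=3\log(6n)$ and $\mu=2\sqrt{n\log(nS+2)}+\log2$. For a cluster $B$, let

$$c_{\rm spec}(B)=\min_{\mathcal I}\sum_{I\in\mathcal I}\Big\{\lambda\dim V_I+\min_{f\in V_I\cap[1/n,\,4]^I}\ell(B,f)\Big\},\qquad c_{\rm hull}(B)=\mu+\min_{f\in\mathcal F}\ell(B,f),$$

where $\mathcal I$ ranges over all divisions of $[n]$ into intervals. The cost of a partition is

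$$c(\theta)=\sum_{B\in\theta}\min\{c_{\rm spec}(B),c_{\rm hull}(B)\}.$$

From now on $c$ denotes this cost. It has no hyperparameter and needs no matching of labels across draws. Each cluster requires $O(n^2)$ convex programs and one shortest-path computation over interval endpoints, so the running time is polynomial in $n$ and $S$.

The penalties are chosen so that $e^{-c}/2$ is a sub-probability mass function.

**Proposition 4.2.** For any training draws, $\sum_{\theta\in\Theta}e^{-c(\theta)}\le2$.

Our main result shows that this function approximates the posterior itself.

**Theorem 4.3.** Let $\Pi$ be any posterior with any allocation representation, and set

$$\Gamma=\Gamma_\zeta,\qquad\Delta=3(\Gamma+2)^2\log(6n).$$

Suppose that $\max_{i\ne j}|\hat\Sigma_{ij}-\Sigma_{ij}|\le\zeta/n$, an event of probability at least $1-n^{-2}$. Then, for all $t>0$,

$$\Pi\big\{\theta:\ c(\theta)>-\log\Pi(\theta)+K(\theta)\Delta\big\}\le36n^2\zeta,\tag{1}$$

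$$\Pi\big\{\theta:\ c(\theta)<-\log\Pi(\theta)-t\big\}\le2e^{-t}.\tag{2}$$

Inequality (1) uses only the spectral family. Pairwise co-clustering probabilities are usually regarded as a coarse summary. The theorem says that when the effective rank is small, they determine the log probability of almost every partition to high accuracy.

The difficulty lies in the unobserved diagonal of $L$. Spectral methods typically handle it by assuming that no item has high leverage (Jain and Oh, 2014; Zhang, Cai and Wu, 2022). That assumption is unnatural here, because one ambiguous or isolated observation can violate it. We show instead that removing at most $\Gamma$ items leaves intervals on which the off-diagonal blocks suffice. The minimization over $\mathcal I$ finds a division that is at least as good.

Theorem 4.3 also justifies the CBI point estimate. Suppose that no calibration draw falls in the exceptional sets in (1) and (2), and that each has at most $K$ clusters. Then the calibration draw of least cost has posterior probability within a factor $e^{K\Delta+t}$ of the most probable calibration draw.

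**Remark 1.** Independence of the training draws is used in Theorem 4.3 only to bound the entries of $\hat\Sigma-\Sigma$. Any Markov chain output with that accuracy will do. The convex programs may also be solved approximately. Feasible points within $1/n$ of each optimum preserve Proposition 4.2 and add at most one to the cost of each cluster.

## 5 Credible region

We now turn these estimates into a bound on size. Let $K_\eta$ be the smallest integer such that $\Pi\{K(\theta)>K_\eta\}\le\eta$.

**Theorem 5.1.** Let $0<\eta\le\alpha/4$, $S\ge2592\,n^6\log(n)/\eta^2$ and $N\ge4/\eta$. For every posterior, with probability at least $1-n^{-2}-e^{-N\eta^2/2}$,

$$\log|\mathcal C_{1-\alpha}|\le\log|\mathcal H_{1-\alpha+4\eta}|+K_\eta\Delta+\log(2/\eta).$$

The slack $\eta$ can be taken to be $1/n$ with polynomially many draws.

The region also has nearly the right shape. By (1) and (2), outside a set of posterior mass $3\eta$ it contains every $\theta$ with $-\log\Pi(\theta)\le\hat c-K_\eta\Delta$, and it excludes every $\theta$ with $-\log\Pi(\theta)>\hat c+\log(2/\eta)$.

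**Example 1.** For the posterior of Theorem 3.1, $L$ has rank at most two. With $\eta=1/n$ and $S$ polynomial in $n$, our region is within a factor $\exp(O(\log^3n))$ of the benchmark, while all distance-monotone scores lose $e^{c_0n}$. More generally, if $\Pi$ mixes $M$ independent allocation laws with $K$ labels each, then $\operatorname{rank}L\le MK$. The laws may overlap arbitrarily and their weights may be arbitrarily small.

### 5.1 Exponential family mixtures

A nonparametric posterior mixes a continuum of allocation laws. Its effective rank is nevertheless small when the kernel is smooth.

**Proposition 5.2.** Consider a mixture with kernel $F(x\mid\xi)=F_0(x)\exp\{\langle\xi,T(x)\rangle-\Psi(\xi)\}$, where $\xi,T(x)\in\mathbb R^p$, and with any prior on the weights and atoms. Let $0<\zeta\le1$ and $A,R>0$. Suppose that $\|T(X_i)\|\le R$ for all $i$, and that under the posterior $\sum_i\mathbb P(\|\xi_{z_i}\|>A)\le\zeta$. Then, with $m=\lceil\log_4(n/\zeta)\rceil$,

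$$\Gamma_\zeta\le(1+8AR)^p(m+1)^p\log_2(1+n/\zeta)+58.$$

The data are fixed in this statement, so the model may be misspecified.

**Example 2.** Take a Gaussian location mixture in $\mathbb R^p$ with identity covariance. Let the atoms be iid $N(0,\sigma^2\mathrm{Id})$ and independent of the weights, which may follow any prior. This includes Dirichlet process mixtures, Pitman–Yor mixtures and mixtures of finite mixtures.

Given the labels, an occupied atom is Gaussian, with mean of norm at most $R$ and covariance at most $\mathrm{Id}$. By Gaussian concentration we may therefore take $A=R+\sqrt p+\sqrt{2\log(n/\zeta)}$. For fixed $p$, data with $R=O(\sqrt{\log n})$, and sufficiently large polynomial $S$ and $N$, Theorem 5.1 gives

$$\log|\mathcal C_{1-\alpha}|\le\log|\mathcal H_{1-\alpha+4/n}|+O\big(K_{1/n}\log^{4p+3}n\big).$$

When clusters overlap, the first term on the right is of order $n$.

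A polynomial dependence on the rank cannot be avoided by any method, whatever its running time.

**Proposition 5.3.** Let $2\le D\le n$. Suppose a procedure maps $T$ draws to a region $\mathcal C$ with $\mathbb E\,\Pi(\mathcal C)\ge1-\alpha$ whenever $\Pi$ has a representation with $\operatorname{rank}L\le D$. Then there is such a $\Pi$, supported on at most $\lceil2T/(1-\alpha)\rceil$ partitions with at most two clusters each, for which $\mathbb E|\mathcal C|\ge(1-\alpha)2^{D-2}$.

Thus, with polynomially many draws and up to logarithmic terms, the best possible excess log-size for two clusters lies between $D$ and $D^2$.

### 5.2 General mixture models with few draws

For rough kernels or functional data the effective rank may be large. The hull family covers these cases, and needs far fewer draws.

Let $G=(w_k,\xi_k)_{k\ge1}$ have any prior with $\sum_kw_k=1$. Given $G$, draw $(z_i,X_i)$ iid, with $\mathbb P(z_i=k\mid G)=w_k$ and $X_i\mid z_i,G\sim F(\cdot\mid\xi_{z_i})$. The atoms and observations take values in standard Borel spaces, and $F$ is any probability kernel.

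**Theorem 5.4.** Suppose that $\mathbb E\sum_kw_k\log(1/w_k)<\infty$ and that the data are generated from this model. Let $S,N\to\infty$ as $n\to\infty$, with $\log S=o(n)$. For all $0<\alpha'<\alpha$ and $\varepsilon>0$,

$$\mathbb P\big(\log|\mathcal C_{1-\alpha}|\le\log|\mathcal H_{1-\alpha'}|+\varepsilon n\big)\to1.$$

The entropy in the hypothesis equals $\mathbb E\log(1/\tilde w)$, where $\tilde w$ is a size-biased weight. For Dirichlet and Pitman–Yor processes $\tilde w$ has a beta law (Pitman, 2006), so the hypothesis holds. No identifiability is assumed, and the posterior may remain multimodal in the limit.

## 6 Discussion

The analogy between CBI and highest posterior mass regions can be made precise for random partitions, but the score must change. Distances to the draws discard information that matters at the exponential scale. Co-clustering frequencies retain it, and convex optimization extracts it.

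Several limitations remain. The sample size in Theorem 5.1 is a high power of $n$ that we have not tried to optimize, and we report no experiments. The penalties are worst-case and will be conservative for small $n$. The benchmark is taken at a slightly higher coverage level. Theorem 3.1 concerns one model, and does not cover balls centered away from the draws. When $\Pi$ can be evaluated up to a constant, it is itself the optimal score, so our results are relevant when only draws are available.

Two questions seem especially natural. One is whether $\Gamma^2$ can be replaced by $\Gamma$ in polynomial time. The other is whether the fitted membership vectors, which remove allocation noise from the draws, support a multimodality analysis with comparable guarantees.

## Appendix A: Mathematical proofs

We repeatedly use the following fact. If $Y\sim\mathrm{Bin}(m,u)$ and $g=(1+Y)/(m+1)$, then

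$$\mathbb Eg\le u+\frac1{m+1},\qquad\mathbb E[-\log g]\le-\log u.\tag{3}$$

The second bound follows from Jensen's inequality and the identity $\mathbb E[1/g]=(1-(1-u)^{m+1})/u$.

### A.1 Proof of Proposition 4.2

We construct finitely many vectors $g\in(0,\infty)^n$, with weights $\pi(g)$ of total mass at most one, such that every cluster $B$ satisfies

$$e^{-\min\{c_{\rm spec}(B),\,c_{\rm hull}(B)\}}\le\sum_g\pi(g)e^{-\ell(B,g)}.\tag{4}$$

**Step 1.** For each interval $I$, choose a maximal $n^{-2}$-separated subset of $V_I\cap[1/n,4]^I$ in the supremum norm. By volume comparison it has at most $(9n^2)^{\dim V_I}$ elements. For each division $\mathcal I$, concatenate one element from each interval, and give the resulting vector the weight

$$\tfrac12\prod_{I\in\mathcal I}n^{-1}(9n^2)^{-\dim V_I}.$$

These weights total at most $1/2$, because $\sum_{\mathcal I}n^{-|\mathcal I|}=n^{-1}(1+1/n)^{n-1}\le1$.

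Rounding the minimizers in $c_{\rm spec}(B)$ to these nets changes the total loss by at most $n(n^{-2}+n^{-1})\le2$. Since $\dim V_I\ge1$ and $\lambda\ge\log(18e^2n^3)$, some $g$ satisfies $\ell(B,g)-\log\pi(g)\le c_{\rm spec}(B)$.

**Step 2.** The hull $\mathcal F$ is generated by at most $v=nS+2$ indicators. Put $m=\lfloor\sqrt{n/\log v}\rfloor$. For each $m$-tuple of generators, give weight $v^{-m}/2$ to the vector

$$g=(\mathbf 1+\mathbf 1_{A_1}+\dots+\mathbf 1_{A_m})/(m+1).$$

Given $f\in\mathcal F$, draw the generators iid with mean $f$. By (3), $\mathbb E\,\ell(B,g)\le\ell(B,f)+n/(m+1)$. Since $n/(m+1)+m\log v+\log2\le\mu$, some $g$ satisfies $\ell(B,g)-\log\pi(g)\le c_{\rm hull}(B)$. This proves (4).

**Step 3.** A partition with $K$ clusters corresponds to $K!$ maps from $[n]$ onto $[K]$. Apply (4) to each cluster and enlarge the sum to all maps $[n]\to[K]$. This gives

$$\sum_{\theta:K(\theta)=K}e^{-c(\theta)}\le\frac1{K!}\sum_{g_1,\dots,g_K}\ \prod_{k=1}^K\pi(g_k)\ \prod_{i=1}^n x_ie^{1-x_i},\qquad x_i=\sum_{k=1}^Kg_k(i).$$

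Since $xe^{1-x}\le1$, the right side is at most $1/K!$. Summing over $K\ge1$ gives $e-1\le2$. ∎

### A.2 Proof of Theorem 4.3

By Hoeffding's inequality, each entry of $\hat\Sigma$ deviates by more than $\zeta/n$ with probability at most $2n^{-4}$. A union bound gives the stated probability. On that event,

$$\|\hat\Sigma_{IJ}-L_{IJ}\|_{\rm op}\le\zeta\quad\text{for all disjoint }I,J.\tag{5}$$

Inequality (2) follows by summing $\Pi(\theta)<e^{-t}e^{-c(\theta)}$ over the set in question and using Proposition 4.2.

We turn to (1). The single interval $[n]$ with $f=\mathbf 1$ gives $c_{\rm spec}(B)\le\lambda+n$. This proves (1) when $\Gamma+1>n$, so assume $\Gamma+1\le n$.

**Step 1: dividing the items.** For an interval $I$ with preceding set $J$, define

$$Q_I=L_{II}-L_{IJ}(L_{JJ}+\zeta\,\mathrm{Id})^{-1}L_{JI}.$$

This matrix is positive semidefinite, and equals $L_{II}$ when $J$ is empty. Write $d(b)=\det(\mathrm{Id}+L_{[b][b]}/\zeta)$, with $d(0)=1$. For $I=\{a,\dots,b\}$, the Schur complement formula gives

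$$d(b)=d(a-1)\det(\mathrm{Id}+Q_I/\zeta)\ge d(a-1)\,(1+\operatorname{tr}Q_I/\zeta).\tag{6}$$

In particular, $d$ is nondecreasing, and $d(n)=2^\Gamma$.

Start from $a=1$ and find the first $b\ge a$ with $\operatorname{tr}Q_{\{a,\dots,b\}}>\zeta$. Declare $\{a,\dots,b-1\}$ a *regular* interval if it is nonempty, declare $\{b\}$ *exceptional*, and restart from $b+1$. If there is no such $b$, declare the remaining items a regular interval.

By (6), $d$ at least doubles with each exceptional item. We obtain a division $\mathcal I^*$ with at most $\Gamma$ exceptional singletons and at most $\Gamma+1$ regular intervals. Every regular interval satisfies $\operatorname{tr}Q_I\le\zeta$.

At most $\Gamma$ eigenvalues of $L$ exceed $\zeta$, so at most $\Gamma$ singular values of $L_{IJ}$ do. By (5) and Weyl's inequality, $\dim V_I\le\Gamma+1$. Hence

$$\sum_{I\in\mathcal I^*}\dim V_I\le(\Gamma+1)^2+\Gamma.\tag{7}$$

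**Step 2: approximating the allocation vectors.** Fix a regular interval $I$, and put $u_k=(L_{JJ}+\zeta\,\mathrm{Id})^{-1}r_k(J)$. Expanding the square gives

$$\mathbb E\sum_k\|r_k(I)-L_{IJ}u_k\|^2\le\operatorname{tr}Q_I\le\zeta.$$

If $\nu_j$ are the eigenvalues of $L_{JJ}$, then

$$\mathbb E\sum_k\|u_k\|^2=\sum_j\frac{\nu_j}{(\nu_j+\zeta)^2}\le\frac1\zeta\sum_j\log(1+\nu_j/\zeta)\le\frac\Gamma\zeta.$$

Let $P$ be the orthogonal projection onto $V_I$. The definition of $V_I$ and (5) give $\|(\mathrm{Id}-P)L_{IJ}\|_{\rm op}\le3\zeta$. Therefore

$$\mathbb E\sum_k\operatorname{dist}(r_k(I),V_I)^2\le2\zeta+18\zeta\Gamma.$$

On a singleton, $V_I=\mathbb R$ and the distance is zero.

Put $\delta=(\Gamma+1)/n\le1$. Call $r$ *good* if

$$\sum_k\sum_{I\in\mathcal I^*}\operatorname{dist}(r_k(I),V_I)^2\le\delta^2.$$

The left side has mean at most $18\zeta(\Gamma+1)^2$. By Markov's inequality,

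$$\mathbb P(r\text{ is not good})\le18n^2\zeta.\tag{8}$$

**Step 3: a bound for every partition.** Fix a good $r$ and a label $k$. On each $I\in\mathcal I^*$, project $r_k(I)$ onto $V_I$ and add the constant $\delta+1/n$. The resulting vector $f$ lies in $V_I$ on each interval, and satisfies

$$r_k(i)+1/n\le f(i)\le r_k(i)+2\delta+1/n\le4.$$

It is therefore feasible in $c_{\rm spec}$. By (7), every cluster $B$ satisfies

$$c_{\rm spec}(B)\le\Delta_0+\sum_{i=1}^nr_k(i)-|B|-\sum_{i\in B}\log\big(r_k(i)+1/n\big),$$

where $\Delta_0=\lambda\{(\Gamma+1)^2+\Gamma\}+2\Gamma+3$.

Now fix $\theta$ with $K$ clusters, and assign distinct labels $k(B)$ to its clusters. Distinctness gives $\sum_B\sum_ir_{k(B)}(i)\le n=\sum_B|B|$. Consequently,

$$e^{-c(\theta)}\ge e^{-K\Delta_0}\sup_{k(\cdot)}\prod_{B\in\theta}\prod_{i\in B}\big(r_{k(B)}(i)+1/n\big),\tag{9}$$

where the supremum is over injective assignments.

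On the other hand, $\mathbb P(\theta\mid r)$ is the sum of $\prod_B\prod_{i\in B}r_{k(B)}(i)$ over injective assignments. Choose one item $i_B$ in each cluster. The products $\prod_Br_{k(B)}(i_B)$ sum to at most one, so

$$\mathbb P(\theta\mid r)\le\sup_{k(\cdot)}\prod_B\prod_{i\in B\setminus\{i_B\}}r_{k(B)}(i)\le n^K\sup_{k(\cdot)}\prod_B\prod_{i\in B}\big(r_{k(B)}(i)+1/n\big).$$

We have $\Delta_0+\log(2n)\le\lambda(\Gamma+2)^2=\Delta$. Combining the last display with (9) gives

$$2\,\mathbb P(\theta\mid r)\le e^{-c(\theta)+K(\theta)\Delta}\qquad\text{for every }\theta\text{ and every good }r.$$

**Step 4: averaging over $r$.** Integrating over good $r$ yields

$$\Pi(\theta)\le\tfrac12e^{-c(\theta)+K(\theta)\Delta}+\mathbb P(\theta,\ r\text{ not good}).$$

If $\theta$ belongs to the set in (1), the first term on the right is less than $\Pi(\theta)/2$. Hence $\Pi(\theta)\le2\,\mathbb P(\theta,\ r\text{ not good})$. Summing over that set and using (8) proves (1). ∎

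### A.3 Proof of Theorem 5.1

We use the following lemma here and in A.6.

**Lemma A.1.** Fix the training draws. Let $0<\eta\le\alpha/4$ and $N\ge4/\eta$, and suppose that $\Pi\{c>-\log\Pi+x\}\le2\eta$. With probability at least $1-e^{-N\eta^2/2}$,

$$\log|\mathcal C_{1-\alpha}|\le\log|\mathcal H_{1-\alpha+4\eta}|+x+\log(2/\eta).$$

*Proof.* Let $u$ be the smallest number with $\Pi\{-\log\Pi\le u\}\ge1-\alpha+3\eta$. Then $\Pi\{c\le u+x\}\ge1-\alpha+\eta$. The calibration rank is at most $(1-\alpha)N+2\le(1-\alpha+\eta/2)N$. By Hoeffding's inequality, $\hat c\le u+x$ with the stated probability. Proposition 4.2 then gives $|\mathcal C_{1-\alpha}|\le2e^{u+x}$.

The partitions with $\Pi(\theta)>e^{-u}$ have total mass less than $1-\alpha+3\eta$. So $\mathcal H_{1-\alpha+4\eta}$ places mass at least $\eta$ on partitions of probability at most $e^{-u}$. It therefore has at least $\eta e^u$ elements. ∎

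The assumption on $S$ in Theorem 5.1 gives $36n^2\zeta\le\eta$. By (1) and the definition of $K_\eta$, the lemma applies with $x=K_\eta\Delta$. ∎

### A.4 Proof of Proposition 5.2

**Step 1.** Call an atom *near* if $\|\xi_k\|\le A$. For near atoms define

$$\rho_k(t)=\frac{w_ke^{\langle\xi_k,t\rangle-\Psi(\xi_k)}}{\sum_{l\text{ near}}w_le^{\langle\xi_l,t\rangle-\Psi(\xi_l)}}.$$

Set $\rho_k=0$ for the other atoms, and for all atoms if the denominator vanishes. Let $e_i$ be the sum of $r_k(i)$ over the atoms that are not near. Then $\sum_k|r_k(i)-\rho_k(T(X_i))|\le2e_i$, and so

$$\mathbb E\sum_i\sum_k\big(r_k(i)-\rho_k(T(X_i))\big)^2\le4\sum_i\mathbb Ee_i\le4\zeta.$$

**Step 2.** Divide the ball of radius $R$ into at most $(1+8AR)^p$ cells, each contained in a ball of radius $1/(4A)$. Let $t$ lie in a cell with center $t_0$.

For complex $s$ with $|s|\le2$ and any near atom, $|s\langle\xi_l,t-t_0\rangle|\le1/2$. At the point $t_0+s(t-t_0)$, the modulus of the numerator of $\rho_k$ is thus at most $e^{1/2}$ times its value at $t_0$. The real part of the denominator is at least $e^{-1/2}\cos(1/2)$ times its value at $t_0$. Hence $s\mapsto\rho_k(t_0+s(t-t_0))$ is analytic on this disc and bounded by $4\rho_k(t_0)$.

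By Cauchy's estimate, the Taylor polynomial of $\rho_k$ of degree $m$ at $t_0$ has error at most $4\cdot2^{-m}\rho_k(t_0)$ at $t$. The squared errors sum over $k$ to at most $16\cdot4^{-m}\le16\zeta/n$.

**Step 3.** Let $U\subseteq\mathbb R^n$ consist of the vectors that, on each cell, are polynomials of degree at most $m$ in $T(X_i)$. This space is nonrandom given the data, and $\dim U\le(1+8AR)^p(m+1)^p$. Steps 1 and 2 give

$$\mathbb E\sum_k\operatorname{dist}(r_k,U)^2\le2(4\zeta)+2(16\zeta)=40\zeta.$$

So the eigenvalues of $L$ beyond the largest $\dim U$ sum to at most $40\zeta$. They contribute at most $40/\log2<58$ to $\Gamma_\zeta$. Each of the others is at most $n$, and contributes at most $\log_2(1+n/\zeta)$. ∎

### A.5 Proof of Proposition 5.3

Split $[n]$ into $D$ nonempty groups. Let $\mathcal G$ be the set of the $2^{D-1}$ partitions with at most two clusters that keep every group intact. Any law on $\mathcal G$ has a representation with $\operatorname{rank}L\le D$, given by the cluster indicators.

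Let $\Pi$ be the empirical law of $M=\lceil2T/(1-\alpha)\rceil$ iid uniform elements of $\mathcal G$. A fresh draw from $\Pi$ repeats the index of one of the $T$ observed draws with probability at most $T/M$. Otherwise, averaging over $\Pi$, it is uniform on $\mathcal G$ and independent of the observed draws. Therefore

$$1-\alpha\le T/M+\mathbb E|\mathcal C|/2^{D-1}.$$

This gives $\mathbb E|\mathcal C|\ge(1-\alpha)2^{D-2}$ on average over $\Pi$, and hence for some $\Pi$. ∎

### A.6 Proof of Theorem 5.4

Write $X=(X_1,\dots,X_n)$ and $\varphi(u)=u\log(1/u)$, and let $H$ denote conditional entropy. Set

$$h=H(z_1\mid X_1,G)\le\mathbb E\sum_k\varphi(w_k)<\infty.$$

Let $(G,z,X)$ follow the model. Let $\theta$ be the partition induced by $z$, and put $B_k=\{i:z_i=k\}$. Attach to each training draw a pair $(G^t,z^t)$ drawn from the joint posterior, with corresponding sets $B_k^t$. These pairs are used only in the proof.

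**Step 1: two negligible terms.** We have $\mathbb P(B_k\ne\emptyset\mid G)\le\min(1,nw_k)$. Also, $\min(1/n,w)\log n\le\varphi(w)+w$ for $w\in[0,1]$. Dominated convergence therefore gives

$$\log(n)\,\mathbb EK(\theta)=o(n),\qquad\mathbb E\sum_{k:B_k\ne\emptyset}\log(1/w_k)=o(n).\tag{10}$$

**Step 2: the posterior entropy.** Given $\theta$ and $G$, the products $\prod_{B\in\theta}w_{k(B)}$ form a sub-probability on labelings. By Gibbs' inequality and (10), $H(z\mid\theta,X,G)=o(n)$. Hence

$$\mathbb E[-\log\Pi(\theta)]=H(\theta\mid X)\ge H(z\mid X,G)-H(z\mid\theta,X,G)=nh-o(n).\tag{11}$$

**Step 3: the expected cost.** Fix an integer $\kappa$ and a function $W=W(G)$ taking $M$ values. Let $Y$ be the number of training draws with $W(G^t)=W(G)$, and define

$$g_k=\frac{\mathbf 1+\sum_{t:W(G^t)=W(G)}\mathbf 1_{B_k^t}}{Y+1}\in\mathcal F,\qquad f_k(i)=\mathbb P(z_i=k\mid X,W).$$

Given $(X,W,Y)$, the variable $(Y+1)g_k(i)-1$ is $\mathrm{Bin}(Y,f_k(i))$ and is independent of $z$. By (3),

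$$\mathbb E[\ell(B_k,g_k)\mid X,W,Y]\le\sum_i\varphi(f_k(i))+\frac n{Y+1}.$$

Given $(X,W)$, $Y$ is binomial with $S$ trials and success probability equal to the posterior mass of the value $W$. The identity following (3) then gives $\mathbb E[1/(Y+1)]\le M/(S+1)$. By concavity of $\varphi$ and exchangeability,

$$\mathbb E\varphi(f_k(i))\le\mathbb E\varphi\big(\mathbb P(z_1=k\mid X_1,W)\big).$$

Use $c_{\rm hull}$ for the clusters with $k\le\kappa$. Including empty ones only increases the bound, since $\ell\ge0$. For nonempty $B_k$ with $k>\kappa$, the single interval $[n]$ and the constant vector $|B_k|/n$ give

$$c_{\rm spec}(B_k)\le\lambda+n\varphi(|B_k|/n).$$

Jensen's inequality gives $\mathbb E\varphi(|B_k|/n)\le\mathbb E\varphi(w_k)$. Using (10), $\mu=o(n)$ and $S\to\infty$, we obtain

$$\limsup_n\frac{\mathbb Ec(\theta)}n\le\sum_{k\le\kappa}\mathbb E\varphi\big(\mathbb P(z_1=k\mid X_1,W)\big)+\mathbb E\sum_{k>\kappa}\varphi(w_k).$$

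Let $W$ run through an increasing sequence of finite partitions that generates $\sigma(G)$. By martingale convergence, the limit of the first sum is at most $h$. Letting $\kappa\to\infty$ then gives $\mathbb Ec(\theta)\le nh+o(n)$.

**Step 4: conclusion.** Put $Z=c(\theta)+\log\Pi(\theta)$. Step 3 and (11) give $\mathbb EZ\le o(n)$, and (2), which holds for any training draws, gives $\mathbb EZ_-\le2$. Thus $\mathbb EZ_+=o(n)$.

Take $\eta=(\alpha-\alpha')/4$. By Markov's inequality, with probability tending to one over the data and training draws,

$$\Pi\{c>-\log\Pi+\varepsilon n/2\}\le2\eta.$$

Lemma A.1 completes the proof. ∎

### A.7 Proof of Theorem 3.1

Under the posterior, the signs $y_i$ are independent with means $\tanh X_i$. Let $b(u)$ be the entropy of a sign with mean $u$, so that $b'(u)=-\operatorname{artanh}u$. Let $X$ denote a generic observation.

**Step 1: a competing allocation law.** The functions $x$ and $\tanh x$ are linearly independent on $[-1,1]$. So there is a bounded odd function $\psi$, vanishing outside $[-1,1]$, with

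$$\mathbb E[\psi(X)\tanh X]>0>\mathbb E[\psi(X)X].$$

For small $\epsilon>0$, the odd function $g=\tanh+\epsilon\psi$ takes values in $(-1,1)$ and satisfies

$$q_1:=\mathbb E[g(X)\tanh X]>q_0:=\mathbb E\tanh^2X,\qquad h_1:=\mathbb E\,b(g(X))>h_0:=\mathbb E\,b(\tanh X).$$

Let $P'$ be the law of independent signs $y'_i$ with means $g(X_i)$.

**Step 2: its draws are closer to the training draws.** Summarize two sign vectors by their two averages and their overlap $o=n^{-1}\sum_iy_iy_i'$. This triple determines their contingency table. Up to positive normalizing factors, both discrepancies are continuous functions of the triple that do not depend on $n$.

At $(0,0,o)$, the Variation of Information is $2b(o)$ and the Binder loss is $(1-o^2)/2$. Both decrease strictly on $[0,1]$. Hence there is $\delta>0$ such that any pair whose triple is within $\delta$ of $(0,0,q_1)$ is closer than any pair whose triple is within $\delta$ of $(0,0,q_0)$.

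Condition on data for which the empirical versions of $\mathbb E\tanh X=0$, $\mathbb Eg(X)=0$, $q_0$, $q_1$, $h_0$ and $h_1$ converge, as they do almost surely. Draw $y'\sim P'$ independently of all the posterior draws.

For large $n$, Hoeffding's inequality shows that each average or overlap misses its limit by more than $\delta$ with probability at most $2e^{-n\delta^2/8}$. There are at most $(S+N+1)^2$ such quantities. If $c_0\le\delta^2/32$, a union bound shows that, with probability tending to one, $y'$ is closer to each training draw than any calibration draw is.

For a distance-monotone cost, the partition induced by such a $y'$ costs no more than any calibration draw. It therefore lies in $\mathcal C_{1-\alpha}$. So, with probability tending to one, these vectors form a set of $P'$-mass at least $1/2$.

**Step 3: counting.** The variable $-\log P'(y')$ has mean $n(h_1+o(1))$ and variance $O(n)$. By Chebyshev's inequality, a set of $P'$-mass at least $1/2$ has at least $e^{n(h_1-o(1))}$ elements. Each partition arises from at most two sign vectors, so $|\mathcal C_{1-\alpha}|\ge e^{n(h_1-o(1))}$.

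The same argument under the posterior gives a set of mass at least $\beta$ whose sign vectors each have probability at least $e^{-n(h_0+o(1))}$. Hence $|\mathcal H_\beta|\le e^{n(h_0+o(1))}$. Any $c_0<\min\{\delta^2/32,\ h_1-h_0\}$ proves the theorem. ∎

## References

Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *Advances in Neural Information Processing Systems*, 24.

Balocchi, C. and Wade, S. (2025). Understanding uncertainty in Bayesian cluster analysis. arXiv:2506.16295.

Bariletto, N., Ho, N. and Rinaldo, A. (2025). Conformalized Bayesian inference, with applications to random partition models. arXiv:2511.05746.

Barron, A. R. and Cover, T. M. (1991). Minimum complexity density estimation. *IEEE Transactions on Information Theory*, 37.

Chaudhuri, K. and Rao, S. (2008). Learning mixtures of product distributions using correlations and independence. *Conference on Learning Theory*.

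Chen, S. and Moitra, A. (2019). Beyond the low-degree algorithm: mixtures of subcubes and their applications. *Symposium on Theory of Computing*.

Feldman, J., O'Donnell, R. and Servedio, R. A. (2008). Learning mixtures of product distributions over discrete domains. *SIAM Journal on Computing*, 37.

Gao, C., Shan, L., Srinivas, V. and Vijayaraghavan, A. (2025). Computing high-dimensional confidence sets for arbitrary distributions. arXiv:2504.02723.

Jain, P. and Oh, S. (2014). Learning mixtures of discrete product distributions using spectral decompositions. *Conference on Learning Theory*.

Klawitter, J. and Drummond, A. J. (2025). Bayesian credible sets for phylogenetic tree topologies with applications to coverage analysis and cross-model comparison. arXiv:2505.14532.

Lei, J., Robins, J. and Wasserman, L. (2013). Distribution-free prediction sets. *Journal of the American Statistical Association*, 108.

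Ohn, I. (2026). Coverage and shape of conformal highest-density sets: a minimax theory. arXiv:2611.11909.

Page, G. L., Barrientos, A. F., Dahl, D. B. and Dunson, D. B. (2025). Uncertainty quantification in Bayesian clustering. arXiv:2511.16040.

Pisier, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle 1980–1981*, École Polytechnique.

Pitman, J. (2006). *Combinatorial Stochastic Processes*. Springer.

Vovk, V., Gammerman, A. and Shafer, G. (2005). *Algorithmic Learning in a Random World*. Springer.

Wade, S. and Ghahramani, Z. (2018). Bayesian cluster analysis: point estimation and credible balls. *Bayesian Analysis*, 13.

Zhang, A. R., Cai, T. T. and Wu, Y. (2022). Heteroskedastic PCA: algorithm, optimality, and applications. *Annals of Statistics*, 50.
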